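\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Transitive quantum correlations versus before-before models: a three-party proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multisimultaneity, like models with finite-speed hidden influences, keeps the
quantum correlations of time-ordered measurements and makes unordered ones
Bell-local. We give a three-party state and measurements whose Alice--Charlie
and Bob--Charlie statistics force Alice and Bob to violate a Bell inequality in
every no-signaling extension. Unlike in earlier arguments, nothing is
conditioned on the third party, who may even measure last. The nonlocality of
quantum correlations can thus be transitive, which settles questions of Scarani
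and Gisin and of Coretti, H\"anggi and Wolf. With many copies of the state the
conflict approaches its largest possible size and survives any fraction of
global white noise below one. The models then transmit an almost error-free bit
faster than light in a single run.
\end{abstract}
\maketitle

Quantum correlations that violate a Bell inequality cannot be traced to a common
cause \cite{Bell}. One may still try to attribute them to a hidden influence,
sent by the first measurement to the second. Such an explanation needs a time
order, and it becomes vulnerable wherever that order is missing.

The purpose of this letter is to show that the quantum correlations of two pairs
of observers can impose nonlocality on the third pair, whatever its timing. We
begin by recalling the models and the known arguments against them. We then
state an asymptotically optimal inequality, and prove it by constructing an
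explicit state and taking many copies of it. At the end we place the observers
in space-time and read off what the models must predict.

In Multisimultaneity \cite{SS97}, an analyzer can be influenced by the
measurements that precede it in its own rest frame. If all analyzers agree on
the order, the quantum predictions are recovered. Two receding analyzers,
however, can each be the first. In this {\it before-before} configuration they
have only shared variables to rely on, so their statistics are local:
\begin{equation}
L(ab|xy)=\sum_{\lambda}p(\lambda)\,p(a|x\lambda)\,p(b|y\lambda),
\label{local}
\end{equation}
where $x,y$ are the settings and $a,b$ the outcomes. The same holds for
simultaneous measurements if the influence has a finite speed in a preferred
frame. Stefanov, Zbinden, Gisin and Suarez realized a before-before
configuration with acousto-optic beam-splitters and found the correlations
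intact \cite{SZGS}. Their result excludes the model in which the moving
gratings define the relevant frames. A two-party experiment cannot exclude all
choices of frame and speed at once.

Scarani and Gisin therefore added a third observer, whom we call Charlie,
measuring after Alice and Bob \cite{SG02,SG05}. In their arrangement,
no-signaling requires the $AC$ and $BC$ statistics to be quantum, while the
model requires the $AB$ statistics to be local. They left open whether these
demands conflict when arbitrary local variables are allowed. Coretti, H\"anggi
and Wolf found no-signaling correlations for which they do: two nonlocal pairs
force the third pair to be nonlocal. They called this {\it transitivity} of
nonlocality and asked for a quantum example \cite{CHW}. Chen {\it et al.}
recently showed that the example of Ref.~\cite{CHW} is not quantum, and proved
transitivity for density matrices \cite{Chen}. That version assumes that the
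three parties share some quantum state, so it does not constrain alternatives
to quantum mechanics. The problem for correlations remained open.

Bancal {\it et al.} went around this problem \cite{Bancal}. They let two
additional parties measure first, required the late pair to be local {\it
conditioned on every early setting and outcome}, and proved that finite-speed
models then lead to signaling. The argument was extended to three parties
\cite{Barnea} and to Multisimultaneity \cite{SBSG}. Its most robust form, due
to Li, Hu, Deng and Scarani, uses cluster states and needs a visibility above
$0.8787$ with four qubits or $0.8579$ with five \cite{Li}. All these proofs use
the conditioning. In the four-qubit cluster state, for instance, the late pair
by itself is maximally mixed.

Our result needs no conditioning. Let $Q(abc|xyz)$ be the quantum prediction,
with $z$ and $c$ the setting and outcome of Charlie. Let $P(abc|xyz)$ be any
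family of probability distributions, signaling or not. Fix any reference
setting $z_0$ and define, with $\|\cdot\|$ the total variation distance,
\begin{align*}
N&=\min_{L}\max_{x,y}\|P(ab|xyz_0)-L(ab|xy)\|,\\
S&=\max_{x,y,z}\|P(ab|xyz)-P(ab|xyz_0)\|,\\
\Delta_A&=\max_{x,y,z}\|P(ac|xyz)-Q(ac|xz)\|,\\
\Delta_B&=\max_{x,y,z}\|P(bc|xyz)-Q(bc|yz)\|.
\end{align*}
The minimum runs over the distributions (\ref{local}). Thus $N$ measures the
nonlocality of the pair $AB$, $S$ the signaling from Charlie to that pair, and
$\Delta_A,\Delta_B$ the departures of the other two pairs from quantum
mechanics. Each lies between 0 and 1. We shall prove that {\it for every
$\epsilon>0$ there are a finite-dimensional three-party state and finitely many
projective measurements such that every $P$ satisfies}
\begin{equation}
N+S+\Delta_A+\Delta_B\geq 1-\epsilon .
\label{main}
\end{equation}

No state can give a bound above 1. Indeed, for any $Q$ consider the four
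distributions
\begin{gather*}
Q(abc|xyz),\qquad Q(c|z)\,Q(a|xzc)\,Q(b|yzc),\\
Q(a|x)\,Q(bc|yz),\qquad Q(b|y)\,Q(ac|xz).
\end{gather*}
The only term that can be nonzero is $N$ for the first, $S$ for the second,
$\Delta_A$ for the third and $\Delta_B$ for the fourth. All four terms are
convex in $P$. Mixtures therefore meet any four upper limits that add up to 1.

The construction starts from the magic square \cite{magic}, the array of
two-qubit observables
\[
\begin{array}{ccc}
\sigma_x\otimes 1 & 1\otimes\sigma_x & \sigma_x\otimes\sigma_x\\
1\otimes\sigma_z & \sigma_z\otimes 1 & \sigma_z\otimes\sigma_z\\
-\sigma_x\otimes\sigma_z & -\sigma_z\otimes\sigma_x & \sigma_y\otimes\sigma_y
\end{array}
\]
measured on $\ket{\Phi}=\frac12\sum_{j=1}^{4}\ket{jj}$. Alice measures row
$x\in\{1,2,3\}$ and obtains three signs $\alpha=(\alpha_1,\alpha_2,\alpha_3)$
with product $+1$. Bob measures column $y\in\{1,2,3\}$ and obtains three signs
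$\beta$ with product $-1$. The entries are real symmetric matrices, so the two
results for the common entry always agree: $\alpha_y=\beta_x$. Predetermined
answers must disagree for at least one pair $(x,y)$, since otherwise the
product of the nine entries would be both $+1$ and $-1$.

Let $\ket{\Phi_{y\beta}}$ be the projection of $\ket{\Phi}$ onto the result
$\beta$ of column $y$. For each $y$ these four vectors are orthogonal, have
squared norm $1/4$, and add up to $\ket{\Phi}$. On $\ket{\Phi_{y\beta}}$, row
$x$ gives $\alpha_y=\beta_x$ with certainty. On $\ket{\Phi}$, the sign
$\alpha_y$ is uniformly distributed.

Besides these internal states, we give Alice's particle two paths, $0$ and $1$,
and Bob's particle four, $0,1,2,3$. We write $\ket{i,j}$ when hers is in path
$i$ and his in path $j$. Charlie has a 14-dimensional system, with a basis made
of twelve vectors $\ket{y\beta}$ and two vectors $\ket{e_0},\ket{e_1}$. The
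source emits
\begin{align}
\ket{\Psi}={}&\sum_{y,\beta}\ket{0,y}\ket{\Phi_{y\beta}}\ket{y\beta}
+\sqrt{\mu r}\,\ket{0,0}\ket{\Phi}\ket{e_0}\nonumber\\
&+\sqrt{\nu r}\,\ket{1,0}\ket{\Phi}\ket{e_1},
\label{state}
\end{align}
where
\[
\mu=10^{-2},\qquad \nu=3\times10^{-4},\qquad r=\mu+\nu .
\]
We leave $\ket{\Psi}$ unnormalized; its squared norm is $Z=3+r^2$.

Alice has four settings. For $x=0$ she measures her path and obtains $a=0$ or
$1$. For $x=1,2,3$ she combines her paths on a beam-splitter, records the output
port $k=\pm1$, which corresponds to $(\ket{0}+k\ket{1})/\sqrt2$, and measures
row $x$. Bob has three settings. For setting $y$ he combines paths $0$ and $y$,
records the port $l=\pm1$, which corresponds to $(\ket{0}+l\ket{y})/\sqrt2$, and
measures column $y$. If his particle is in one of the two other paths, his
outcome is $b=\varnothing$.

We single out 39 events $F_t$ concerning Alice and Bob, and call them faults.
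Three are labeled $t=(0,y)$: with settings $0$ and $y$, Alice finds $a=1$ and Bob
finds $\varnothing$. The other 36 are labeled $t=(x,y,k,l)$ with $x\neq0$: with
settings $x$ and $y$, the particles leave by ports $k$ and $l$, and
$\alpha_y\neq\beta_x$. Every local distribution obeys the Bell inequality
\begin{equation}
L(a=1|x=0)\leq\sum_t L(F_t).
\label{bell}
\end{equation}
It is enough to check this for predetermined outcomes with $a=1$ at $x=0$. If
Bob answers $\varnothing$ for some $y$, there is a fault of the first kind. If he
does not, all rows and columns are filled in, and there is a fault of the
second kind.

Charlie's role is to certify that each fault is rare, using only the $AC$ and
$BC$ statistics. To each $t$ we assign a setting $z$, an event $A_t$ that depends
on $(a,c)$, and an event $B_t$ that depends on $(b,c)$, such that
\begin{equation}
F_t\subseteq A_t\cup B_t .
\label{cover}
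\end{equation}

For $t=(0,y)$ Charlie uses the setting $z=0$. He measures the projector on
$\ket{e_1}$, with outcome $c=0$ or $1$. We take $A_t=\{a=1,c=0\}$ and
$B_t=\{b=\varnothing,c=1\}$. Then (\ref{cover}) holds, and (\ref{state}) gives
$Q(A_t)=Q(B_t)=0$.

For $t=(x,y,k,l)$ he uses a setting $z=(y,k,l)$ with six outcomes, each of which
we read as a claim. The outcome ``A'' claims that Alice's port is not $k$, and
``B'' that Bob's port is not $l$. The other four outcomes are the possible
results $\beta'$ of column $y$, and claim that this was the result. Let $A_t$ be
the event that Alice's port is $k$ and that either $c=\mathrm{A}$, or $c=\beta'$
with $\alpha_y\neq\beta'_x$. Let $B_t$ be the event that Bob's port is $l$ and
that either $c=\mathrm{B}$, or $c=\beta'$ with $\beta\neq\beta'$. Whatever
Charlie obtains, a fault implies one of these events, so (\ref{cover}) holds
again.

The idea behind this measurement is the following. In the first term of
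(\ref{state}) Charlie holds a record of Bob's result, and in the two weak terms
he holds none. He can, however, use a little amplitude from the first term to
cancel the second one in port $l$ of Bob. Likewise he can use a little of the
second term to cancel the third one in port $k$ of Alice. Each cancellation
causes errors that are only quadratic in the weight being canceled. He cannot
darken both ports of a beam-splitter at once, but he has a separate setting for
each choice of ports.

Explicitly, for $z=(y,k,l)$ define the orthonormal vectors
\begin{align*}
\ket{\mathrm{A}}&=(\sqrt{\nu}\,\ket{e_0}-k\sqrt{\mu}\,\ket{e_1})/\sqrt r,\\
\ket{g}&=(\sqrt{\mu}\,\ket{e_0}+k\sqrt{\nu}\,\ket{e_1})/\sqrt r,\\
\ket{h}&=\tfrac12\textstyle\sum_{\beta}\ket{y\beta}.
\end{align*}
Let $\theta=\arctan 2\mu$. A rotation by $l\theta$ in the plane of $\ket{g}$ and
$\ket{h}$ fixes $\ket{\mathrm{A}}$, and takes $\ket{g}$ and $\ket{y\beta'}$ to
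\begin{align*}
\ket{\mathrm{B}}&=\cos\theta\,\ket{g}-l\sin\theta\,\ket{h},\\
\ket{\beta'}&=\ket{y\beta'}
+\tfrac12\left[l\sin\theta\,\ket{g}-(1-\cos\theta)\ket{h}\right].
\end{align*}
Charlie measures in the orthonormal basis formed by $\ket{\mathrm{A}}$,
$\ket{\mathrm{B}}$, the four $\ket{\beta'}$, and the eight $\ket{y'\beta}$ with
$y'\neq y$. He reports the last eight as ``B''. They cause no error, because Bob
then finds $\varnothing$. The other six leave Alice and Bob with
\begin{align}
\braket{\mathrm{A}}{\Psi}&=\sqrt{\mu\nu}\,(\ket{0,0}-k\ket{1,0})\ket{\Phi},
\label{sA}\\
\braket{\mathrm{B}}{\Psi}&=\cos\theta
\left[\mu(\ket{0,0}-l\ket{0,y})+k\nu\ket{1,0}\right]\ket{\Phi},
\label{sB}\\
\braket{\beta'}{\Psi}&=\ket{0,y}\ket{\Phi_{y\beta'}}+\ket{\xi}\ket{\Phi},
\label{sbeta}
\end{align}
where
\[
\ket{\xi}=\frac{l\sin\theta}{2}\left(\mu\ket{0,0}+k\nu\ket{1,0}\right)
-\frac{1-\cos\theta}{4}\ket{0,y}.
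\]

We can now add up the errors. The vector (\ref{sA}) has no component in Alice's
port $k$. The component of (\ref{sB}) in Bob's port $l$ has squared norm at most
$\nu^2/2$. The first term of (\ref{sbeta}) is annihilated by the projectors on
$\alpha_y\neq\beta'_x$ and on $\beta\neq\beta'$, so only $\ket{\xi}\ket{\Phi}$
contributes. The squared norms of $\ket{\xi}$ in Alice's port $k$ and in Bob's
port $l$ are, respectively,
\begin{align*}
q_A&=\frac{r^2\sin^2\theta}{8}+\frac{(1-\cos\theta)^2}{32}
\leq\frac{\mu^2r^2}{2}+\frac{\mu^4}{8},\\
q_B&=\frac{\nu^2\sin^2\theta}{8}+\frac{(\sec\theta-1)^2}{32}
\leq\frac{\mu^2\nu^2}{2}+\frac{\mu^4}{8}.
\end{align*}
Here we used $2\mu\sin\theta=\sec\theta-\cos\theta$, $\sin\theta\leq2\mu$ and
$1-\cos\theta\leq\sec\theta-1\leq2\mu^2$. On $\ket{\Phi}$, Alice contradicts
$\beta'$ with probability $1/2$ and Bob with probability $3/4$. Summing over the
four values of $\beta'$, and using $\nu=0.03\mu$, we get
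\[
Z\,[Q(A_t)+Q(B_t)]\leq\frac{\nu^2}{2}+2q_A+3q_B\leq\frac{\nu^2}{2}+2\mu^4 .
\]
There are 36 such terms, and $Q(a=1|x=0)=\nu r/Z$. Hence
\begin{align}
J&\equiv Q(a=1|x=0)-\sum_t\left[Q(A_t)+Q(B_t)\right]\nonumber\\
&\geq\frac{\nu r-18\nu^2-72\mu^4}{Z}
=\frac{7.5\times10^{-7}}{3+r^2}>2.4\times10^{-7}.
\label{gap}
\end{align}

This already settles the two open questions. Suppose that $P$ has the quantum
$AC$ and $BC$ marginals, and that its $AB$ marginal does not depend on $z$. We
may then evaluate each $P(F_t)$ at the setting $z$ assigned to $t$, and
(\ref{cover}) gives $P(F_t)\leq Q(A_t)+Q(B_t)$. By (\ref{gap}), the $AB$ marginal
violates (\ref{bell}). The demands of Ref.~\cite{SG05} are thus contradictory.
The definition of transitivity \cite{CHW,Chen} also asks that the two given
marginals be nonlocal. To ensure this, let Charlie share one further singlet
with Alice and one with Bob, and add settings for a Bell test on each. The
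argument uses only the original settings and is unaffected.

To reach (\ref{main}) we take $n$ copies of (\ref{state}). A setting is now a
string of $n$ settings, and an outcome is a string of $n$ outcomes. The
distribution $P$ may correlate the copies in any way. For each copy draw
$x\in\{0,1,2,3\}$, $y$, $k$ and $l$ uniformly and independently. This selects a
label $t$, and with it Charlie's setting for that copy. Give the copy the score
\[
w=\left\{
\begin{array}{ll}
\frac1{12}[a=1]-\frac14[F_t] & \text{if } x=0,\\[3pt]
-[F_t] & \text{if } x\neq0,
\end{array}\right.
\]
where $[\cdot]$ is 1 if the event occurs and 0 otherwise. Define $w_A$ by
replacing $F_t$ with $A_t$. Define $w_B$ by replacing $F_t$ with $B_t$ and
dropping the term $[a=1]/12$. All three scores lie between $-1$ and $1$, and
$w\geq w_A+w_B$ by (\ref{cover}). There are 48 equally likely draws. By
(\ref{bell}), the mean of $w$ is at most 0 for a local distribution on one copy.
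By (\ref{gap}), the quantum mean of $w_A+w_B$ is
\[
J/48>\gamma\equiv5\times10^{-9}.
\]

Let $W,W_A,W_B$ be the averages of these scores over the copies, and let $T$ be
the event $W\geq\gamma/2$. Let $K_A$ be the event that $W_A$ falls more than
$\gamma/4$ below its quantum mean, and define $K_B$ likewise. If neither occurs,
then $T$ does. Under $Q$ the copies are independent, so by Chebyshev's
inequality $K_A$ and $K_B$ each have probability at most $16/(\gamma^2n)$. Given
the draws, $K_A$ depends only on $(a,c)$ and $K_B$ only on $(b,c)$. Therefore
\begin{equation}
P(T)\geq1-\Delta_A-\Delta_B-\frac{32}{\gamma^2n}.
\label{lower}
\end{equation}
Given the draws, $T$ depends only on $(a,b)$. So, for the local distribution $L$
that attains $N$,
\begin{equation}
P(T)\leq S+N+L(T).
\label{upper}
\end{equation}

It remains to show that $L(T)$ is small, even though each local outcome may
depend on the party's whole string of settings. This is a concentration bound
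of the kind known from parallel repetition \cite{repetition}, and we derive what
we need by the conditioning method of those works. By convexity we may take $L$
deterministic. Let $n=m^2$ with $m\geq2$, and choose a set $R$ of $m$ copies
uniformly at random. Let $W_R$ and $W'$ be the average scores inside and outside
$R$. Let $\Omega$ consist of $R$ and of all draws and outcomes inside $R$.

For fixed scores, $W_R$ has mean $W$ and variance at most $1/m$, so
$\E|W-W_R|\leq1/\sqrt m$. Since $W'-W_R=\frac{n}{n-m}(W-W_R)$, we also have
$\E|W'-W_R|\leq2/\sqrt m$. Because $\Omega$ determines $W_R$, it follows that
\begin{equation}
\E\left|W-\E(W'|\Omega)\right|\leq3/\sqrt m .
\label{sample}
\end{equation}

Fixing $\Omega$ imposes one condition on Alice's string of settings and a
separate one on Bob's. The two strings therefore stay independent. For a copy
$i\notin R$, the draws $k_i,l_i$ stay uniform and independent of both. Hence the
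conditional distribution of $(a_i,b_i)$ given $(x_i,y_i)$ is a product
$p(a_i|x_i\Omega)\,p(b_i|y_i\Omega)$, which we complete arbitrarily on settings
of probability zero. Its mean score would be at most 0 if $(x_i,y_i)$ were
uniform. So $\E(w_i|\Omega)\leq2\delta_i$, where $\delta_i$ is the total variation
distance between the conditional distribution of $(x_i,y_i)$ and the uniform
one. Writing $\delta$ for the average of $\delta_i$ over $i\notin R$, we have
$\E(W'|\Omega)\leq2\delta$.

For fixed $R$, the pairs $(x_i,y_i)$ outside $R$ are independent of each other
and of the draws inside $R$. Given those draws, the outcomes inside $R$ take at
most $(8\times9)^m$ values. The mutual informations thus satisfy
$\sum_{i\notin R}I(x_iy_i\!:\!\Omega)\leq m\ln72$. Pinsker's inequality gives
$2\,\E\delta_i^2\leq I(x_iy_i\!:\!\Omega)$, and so
\[
\E\delta\leq\sqrt{\frac{m\ln72}{2(n-m)}}\leq\sqrt{\frac{\ln72}{m}}
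<\frac{2.1}{\sqrt m}.
\]
With (\ref{sample}) this yields $\E\max(W,0)\leq8/\sqrt m$. By Markov's
inequality, $L(T)\leq16/(\gamma\sqrt m)$. Combining this with (\ref{lower}) and
(\ref{upper}) proves (\ref{main}) with
\begin{equation}
\epsilon=\frac{16}{\gamma\,n^{1/4}}+\frac{32}{\gamma^2n},
\label{eps}
\end{equation}
which tends to zero as $n$ grows.

The same test can be compared with Ref.~\cite{Li} in the noise model used there.
Let the source emit the $n$ copies with probability $V$, the visibility, and the
maximally mixed state otherwise. Suppose that $P$ has the $AC$ and $BC$ marginals
of this noisy source. Let $G$ be the event that fewer than $n/100$ copies have
$z=0$ and $c=1$. The probability per copy is below $10^{-6}$ for (\ref{state}) and
equals $1/56$ for the noise. By Chebyshev's inequality, $G$ distinguishes the two
emissions with error at most $\eta=10^4/n$ in either case. Since $G$ concerns
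Charlie alone, the given marginals imply $P(G)\geq V-\eta$ and
$P(G\cap K_A)\leq\eta+16/(\gamma^2n)$, and likewise for $K_B$. Thus
$P(T)\geq V-3\eta-32/(\gamma^2n)$, and (\ref{upper}) gives
\begin{equation}
N+S\geq V-\epsilon-3\eta .
\label{noise}
\end{equation}
The critical visibility therefore tends to zero, with only three parties and
without conditioning.

We now return to the models, assuming as usual that the settings are freely
chosen. Let $c_0$ be the speed of light. Alice and Bob measure at time 0, at the
points $(\mp d/2,0)$ of a plane, with analyzers that each move away from the
origin at speed $v$. They are in a before-before configuration. Charlie is at
rest at $(0,D)$.

Suppose first that Charlie measures at time $-\tau$, with $\tau>vd/(2c_0^2)$. He
is then first in all three rest frames. For a fixed $z$ his outcome is just one
more variable shared by Alice and Bob, so Multisimultaneity gives $N=0$. It also
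gives $\Delta_A=\Delta_B=0$, by the argument of Refs.~\cite{Bancal,SBSG}. Had Bob
delayed his measurement, all frames would have agreed on the order and the
statistics would have been quantum. But his decision is in the past of neither
Alice nor Charlie, so it cannot affect their outcomes. The same holds with Alice
and Bob exchanged.

Inequality (\ref{main}) now gives $S\geq1-\epsilon$. Hence there are fixed settings
$x,y,z$ such that Charlie, by choosing between $z$ and $z_0$, sends a uniformly
random bit with error probability at most $\epsilon/2$. Alice's and Bob's outcomes
can reach the origin at time $d/(2c_0)$. This is ahead of any light signal from
Charlie as soon as $D>d/2+c_0\tau$. For the values $d=55$~m and $v=2500$~m/s of
Ref.~\cite{SZGS}, it suffices to take $\tau=1$~ns and $D\geq28$~m. The same
conclusion holds for influences of any finite speed $u>c_0$ in a preferred frame:
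in that frame, take $\tau=\sqrt{D^2+d^2/4}/u$ and $D$ large.

Suppose instead that Charlie chooses his setting last, for instance inside the
future light cones of both Alice and Bob. Arguments that condition on an early
party do not apply here. The pair $AB$ is local, and its statistics cannot depend
on a choice not yet made, so $N=S=0$. Then $\Delta_A+\Delta_B\geq1-\epsilon$. At
least one pair whose time order is the same in every frame must miss the quantum
prediction by nearly $1/2$ or more. This conclusion does not even require a ban on
superluminal signaling.

These results are theoretical, and we do not propose (\ref{state}) as a practical
source. The single-copy margin (\ref{gap}) is very small, and (\ref{eps}) calls for
an enormous number of copies. Moreover, (\ref{noise}) concerns noise on the whole
state, not independent noise on each copy. For a laboratory test that relies on
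conditioning, the cluster states of Ref.~\cite{Li} remain the better choice. How
large a transitive violation can be in small dimension is an open question.

Before-before models treat nonlocality as a link that is present or absent for
each pair, according to the timing of that pair. Quantum correlations cannot be
divided up in this way. The statistics that Alice and Bob each share with Charlie
can commit them to a nearly maximal nonlocality with each other. A model that
removes it must change the other two links or let Charlie signal, and
(\ref{main}) shows that the total change is then as large as it could ever need
to be.

\end{document}
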